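\documentclass[11pt,reqno]{article}
\usepackage{latexsym,amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\step}[1]{\medskip\noindent{\sl #1}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\varepsilon}
\newcommand{\GL}{\Lambda}
\newcommand{\GO}{\Omega}
\newcommand{\GS}{\Sigma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title{Exact rate of resonance at the essential spectrum of the Neumann-Poincar\'e operator on generic three-dimensional domains}
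\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate of resonance at the essential spectrum of the Neumann-Poincar\'e operator on generic smooth bounded domains in three dimensions. If such a domain is not strictly convex, then every dipole source is resonant, and the $L^2$ norm of the field is asymptotic to a positive multiple of $\Gd^{-1/2}$, where $\Gd$ is the dissipation. The resonance is localized on the boundary. The dissipated energy has a finite limit, so cloaking by anomalous localized resonance does not occur. The proof combines a limiting absorption principle with a density theorem for the flow of asymptotic lines on closed surfaces. We also treat tori of revolution, and show that on domains with a flat face the exponent can be arbitrarily close to $-1$, so that genericity cannot be dropped.
\end{abstract}

\section{Introduction}

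The Neumann-Poincar\'e (NP) operator of a smooth bounded domain is compact, and its essential spectrum is the single point $0$, at which its eigenvalues accumulate. Resonance at a non-zero eigenvalue is plasmon resonance, and its rate is read off from the spectral theorem. Resonance at $0$ involves infinitely many eigenfunctions, and depends on the shape of the domain in a much less evident way. The aim of this paper is to find its exact rate on generic domains in three dimensions.

Let $\GO\subset\R^3$ be a bounded domain with connected $C^\infty$ boundary of any genus. The point $0$ of the spectrum corresponds to the dielectric constant
$$
\epsilon=\begin{cases}-1+i\Gd &\mbox{in }\GO,\\ 1&\mbox{in }\R^3\setminus\overline\GO,\end{cases}
$$
with dissipation $\Gd\to0+$. For a dipole of moment $a\in\R^3\setminus\{0\}$ at $z\notin\overline\GO$, let $u_\Gd$ solve
\beq\label{trans}
\nabla\cdot\epsilon\nabla u_\Gd=a\cdot\nabla\Gd_z\quad\mbox{in }\R^3,\qquad u_\Gd(x)\to0\quad\mbox{as }|x|\to\infty,
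\eeq
and let $F_z$ be the potential of the same dipole in free space. Resonance means that $\|\nabla u_\Gd\|_{L^2(\GO)}\to\infty$. Cloaking by anomalous localized resonance (CALR) means that the dissipated energy $\Gd\|\nabla u_\Gd\|^2_{L^2(\GO)}$ tends to infinity while $u_\Gd$ stays bounded outside some ball \cite{ACKLM,MN}.

Our main result is Theorem \ref{thm:main}. It says that on an open and dense set of domains, $u_\Gd-F_z$ converges away from $\p\GO$ and
\beq\label{rate}
\|\nabla u_\Gd\|^2_{L^2(\GO)}=\frac{E(z,a)+o(1)}{\Gd},\qquad 0\le E(z,a)<\infty .
\eeq
Unless the domain is strictly convex, $E(z,a)>0$ for almost every dipole, and on a residual set of domains this holds for \emph{every} dipole. So a generic domain either is strictly convex and has no resonance, or has localized resonance of the exact rate $\Gd^{-1/2}$. In neither case does CALR occur. The asymptotics come from a non-trapping condition on the asymptotic lines of $\p\GO$ (Theorem \ref{thm:nt}), which we prove to be generic (Theorem \ref{thm:dense}). Some condition is needed, since \eqref{rate} fails on convex domains with a flat face (Theorem \ref{thm:flat}). We do not decide whether CALR occurs on some exceptional smooth domain.

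Ando and Kang \cite{AK} proved that $\|\nabla u_\Gd\|_{L^2(\GO)}=o(\Gd^{-1})$ whenever $0$ is not an eigenvalue. They also found the exact rate on ellipses and showed that there is no resonance on balls. Ando, Kang, Miyanishi and Nakazawa \cite{AKMN} excluded CALR on smooth strictly convex domains; the role of convexity appears earlier in \cite{Ng,Ola}. Their computations suggested that the torus behaves differently; see also the review \cite{FJKM}. Blow-up caused by a flat piece of interface was found in \cite{KLO,Ng}, and recent results on planar shells are in \cite{Al}. As far as we know, the rate had not been determined on any non-convex smooth surface.

Our analysis draws on the theory of forced internal waves of Colin de Verdi\`ere and Saint-Raymond \cite{CS} and Dyatlov and Zworski \cite{DZ}. In particular, Colin de Verdi\`ere \cite{CdV} showed, for operators of order zero on surfaces, that a Morse-Smale condition gives an escape function, and that the latter gives smoothness of eigenfunctions and a limiting absorption principle through Mourre's method \cite{Mo}. Viscous versions are studied in \cite{FW,GZ,JW}. We adapt Mourre's method to damping of order one, and prove that the limiting dissipation does not vanish. The density theorem follows the strategy of Peixoto \cite{Pe}. His theorem and its contact version \cite{Gi} do not apply directly, because the flow may be perturbed only by deforming the surface in $\R^3$. Structural stability of asymptotic lines is studied in \cite{GGS}; we know of no earlier density theorem for them.

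The plan is as follows. Section \ref{sec2} reduces \eqref{trans} to the boundary and introduces non-trapping domains. Section \ref{sec3} gives the rate of resonance on these domains, and section \ref{sec4} proves genericity. Tori and flat faces are treated in section \ref{sec5}.

\section{Representation of the solution and non-trapping domains}\label{sec2}

We use the following notation.
\begin{itemize}
\item $M=\p\GO$, $\nu$ is the outward normal, and $W=d\nu$ is the shape operator. Strictly convex means $W>0$ everywhere.
\item $\la\cdot,\cdot\ra$ is the $L^2(M)$ product, linear in the first entry and extended by duality. The $H^s(M)$ norm is $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$. The sign $\lesssim$ means inequality up to a constant, and $\approx$ means inequality in both directions.
\item Domains are identified with their boundaries and carry the $C^\infty$ topology, nearby surfaces being written as normal graphs. This is a Baire space.
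\end{itemize}

Let $U_-f$ and $U_+f$ be the harmonic extensions of $f$ to $\GO$ and to the exterior, the latter vanishing at infinity. Put
$$
\GL=\GL_-=\p_\nu U_-,\qquad \GL_+=-\p_\nu U_+,\qquad A=\GL_+-\GL_- .
$$
If $\Scal$ is the single layer potential and $\Kcal^*$ the NP operator on $H^{-1/2}(M)$, the jump relations give $A\Scal=-2\Kcal^*$. So $0$ is an NP eigenvalue if and only if $A$ has a kernel in $H^{1/2}$. Since $\ker\GL$ consists of the constants and $\la A1,1\ra>0$, we have
\beq\label{poin}
\|f\|_{1/2}^2\lesssim\la\GL f,f\ra+|\la Af,1\ra|^2 .
\eeq
Let $h=h_{z,a}\in C^\infty(M)$ be the normal derivative of the exterior potential of the dipole with zero Dirichlet data. By Green's formula, $\la f,h\ra=a\cdot\nabla U_+f(z)$. The transmission conditions show that $f_\Gd=u_\Gd|_M$ satisfies
\beq\label{bdry}
(A+i\Gd\GL)f_\Gd=h,\qquad \|\nabla u_\Gd\|^2_{L^2(\GO)}=\la\GL f_\Gd,f_\Gd\ra .
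\eeq

The operators $\GL_\pm$ are classical self-adjoint pseudodifferential operators depending smoothly on $M$, and $\GL_\pm-\sqrt{-\Delta_M}$ has order zero and principal symbol $\pm p/2$ \cite[Chapter 12, Appendix C]{Ta}. Here
$$
p(x,\xi)=\mbox{tr}\,W-\frac{W\xi\cdot\xi}{|\xi|^2}=Wv\cdot v,
$$
where $v$ is a unit tangent vector annihilated by $\xi$. Thus $A$ has order zero and principal symbol $p$, and $p=0$ means that $v$ is an asymptotic direction. Operators on nearby surfaces are compared by transporting them unitarily to $L^2(M)$.

Let $H_p$ be the Hamilton field of $p$. The flow $\Phi_s$ of $|\xi|H_p$ on $T^*M\setminus0$ is complete and commutes with dilations. We denote by $\rho_s(x,\xi)$ the length of the covector $\Phi_s(x,\xi)$, and put
$$
\GS=\{(x,\xi):p(x,\xi)=0,\ |\xi|=1\}.
$$
This set is empty exactly when $\GO$ is strictly convex. We call $\GO$ \emph{non-trapping} if
$$
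\sup_{s\in\R}\rho_s(x,\xi)=\infty\quad\mbox{for all }(x,\xi)\in\GS .
$$
The next lemma is in the spirit of the Lyapunov functions of \cite{Le}.

\begin{lemma}\label{lem:esc}
If $\GO$ is non-trapping, there are $T,C_0$ with the following property. For every smooth $w>0$ on $(0,\infty)$ with $w(r)/r$ non-decreasing, the function
$G_w=\int_{-T}^T{\rm sgn}(s)(1-|s|/T)\,w(\rho_s)\,ds$ satisfies
\beq\label{esc}
H_pG_w\ge(1-C_0p^2)\,w(|\xi|)/|\xi| .
\eeq
Conversely, if some smooth $G$, homogeneous of degree one, satisfies $H_pG>0$ on $\GS$, then $\GO$ is non-trapping. In particular, non-trapping is an open condition.
\end{lemma}

\pf
By compactness there is $T_0$ such that $\max_{|s|\le T_0}\rho_s\ge2$ on $\GS$. Applying this at a point of the orbit where the maximum over $|s|\le T$ is attained, we see that this maximum at least doubles when $T$ increases by $T_0$. Since $\log\rho_s$ is uniformly Lipschitz in $s$, for large $T$ we have
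$$
\frac1T\int_{-T}^T(\rho_s-|\xi|)_+\,ds>3|\xi|
$$
on $\{p=0\}$, and hence on $\{|p|\le p_0\}$ for some $p_0>0$. Integration by parts gives
$$
|\xi|H_pG_w=\frac1T\int_{-T}^Tw(\rho_s)\,ds-2w(|\xi|).
$$
As $w(\rho_s)\ge(\rho_s-|\xi|)_+w(|\xi|)/|\xi|$, we get \eqref{esc} with $C_0=3/p_0^2$.

For the converse, along an orbit in $\{p=0\}$ we have $dG/ds\gtrsim\rho_s\gtrsim|G|$. So $G$ is non-zero at some time, and $|G|$, hence $\rho_s$, grows exponentially in one direction. Openness follows by taking $w(r)=r$. \qed

\begin{lemma}\label{lem:reg}
Let $\GO$ be non-trapping. If $f\in L^2$ and $Af\in C^\infty$, then $f\in C^\infty$, and $\|f\|_m\lesssim\|f\|+\|Af\|_{2m+1}$ for $m=\frac12,1,\frac32,\dots$, locally uniformly in $M$. In particular, $\ker A$ is finite dimensional.
\end{lemma}

\pf
Assume inductively that $f\in H^{m-1/2}$. For $0<\eta\le1$ take $w(r)=r^{2m+1}(1+\eta r)^{-2m}$. Let $Q_\eta$ and $J_\eta$ be symmetric quantizations of $G_w$ and $(w(|\xi|)/|\xi|)^{1/2}$. They have orders $1$ and $0$, and form bounded families of orders $2m+1$ and $m$. By \eqref{esc} and the sharp G\aa rding inequality,
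$$
\|J_\eta f\|^2\le\la i[A,Q_\eta]f,f\ra+C_0\|J_\eta Af\|^2+C\|f\|_{m-1/2}^2
$$
with $C$ independent of $\eta$. The commutator term equals $i\la f,Q_\eta Af\ra-i\la Q_\eta Af,f\ra$. This is clear for smooth $f$, and follows in general from Friedrichs' lemma, which gives smooth $f_k\to f$ in $L^2$ with $Af_k\to Af$ in $H^1$. So this term is $O(\|f\|\|Af\|_{2m+1})$, and we let $\eta\to0$. The same $T$ and $C_0$ serve for all nearby surfaces, which gives the uniformity. \qed

\section{Resonance at the essential spectrum}\label{sec3}

\begin{theorem}\label{thm:nt}
Let $\GO$ be non-trapping. For each dipole there are finite numbers $E_0(z,a),E(z,a)\ge0$ such that
$$
\|\nabla u_\Gd\|^2_{L^2(\GO)}=E_0\,\Gd^{-2}+E\,\Gd^{-1}+o(\Gd^{-1})\quad\mbox{as }\Gd\to0,
$$
and $E_0=0$ if $0$ is not an NP eigenvalue. Moreover:
\begin{itemize}
\item[\rm(i)] If $E_0=0$, then $u_\Gd-F_z$ converges locally uniformly in $\R^3\setminus M$. If $E_0>0$, it is unbounded as $\Gd\to0$ on every open subset of the exterior. Thus CALR does not occur.
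\item[\rm(ii)] If $E_0=E=0$, then $\|\nabla u_\Gd\|_{L^2(\GO)}$ is bounded.
\item[\rm(iii)] If $\GO$ is strictly convex, then $E\equiv0$. Otherwise, for each $a\ne0$, the function $E(\cdot,a)$ is real analytic in $\R^3\setminus\overline\GO$ and not identically zero.
\end{itemize}
\end{theorem}

The term $E_0\Gd^{-2}$ is ordinary plasmon resonance at the eigenvalue $0$. To separate it, choose a basis $\{n_j\}$ of $N=\ker A$ with $\la\GL n_j,n_k\ra=\Gd_{jk}$, which is possible since $1\notin N$. Put
$$
\tilde A=A+\sum_j\la\,\cdot\,,\GL n_j\ra\GL n_j .
$$
Then $\tilde A-A$ is smoothing and $\tilde An=\GL n$ for $n\in N$. If $\tilde Af=0$, pairing with $n_j$ gives $\la f,\GL n_j\ra=0$, so $f\in N$ and then $f=0$.

Let $G=G_w$ with $w(r)=r$, and let $Q$ be a symmetric quantization of $G$. Since $\tilde A$ is injective, compactness gives $\|f\|^2_{-1/2}\le\eta\|f\|^2+C_\eta\|\tilde Af\|^2$ for every $\eta>0$. Together with \eqref{esc} and the G\aa rding inequality, this yields a constant $C_1$ such that
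\beq\label{mourre}
B:=i[\tilde A,Q]+2C_1\tilde A^2\ge\tfrac12 .
\eeq
Let $R_\Gd=(\tilde A+i\Gd\GL)^{-1}$. It exists because $\tilde A+i\Gd\GL$ is elliptic of index zero and injective.

\begin{prop}\label{prop:lap}
\begin{itemize}
\item[\rm(a)] $R_\Gd:H^1\to H^{-1}$ is uniformly bounded and converges weakly as $\Gd\to0$. The limit $\Ecal(h)=\lim\Gd\la\GL R_\Gd h,R_\Gd h\ra$ exists and is a bounded non-negative Hermitian form on $H^1$.
\item[\rm(b)] For smooth $h$, $\Ecal(h)=0$ if and only if $h=\tilde Af$ with $f$ smooth. In this case $\la\GL R_\Gd h,R_\Gd h\ra$ is bounded, and
\beq\label{hardy}
\|f\|\lesssim\|(Q-c)h\|+\|h\|\quad\mbox{uniformly in }c\in\R .
\eeq
\item[\rm(c)] If $L$ is a classical pseudodifferential operator whose principal symbol is non-zero at some point of $\GS$, then the form $g\mapsto\Ecal(Lg)$ on $C^\infty(M)$ has infinite rank.
\end{itemize}
\end{prop}

\pf
(a) For $\Gd,\Ge\in[0,1]$, not both zero, let $R=(\tilde A+i\Gd\GL+i\Ge B)^{-1}$. By \eqref{mourre} this inverse exists and, by ellipticity, preserves $C^\infty$, also when $\Gd=0$. For smooth $h$ put $f=Rh$, $f^*=R^*h$ and $F(\Gd,\Ge)=\la Rh,h\ra$. Then
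$$
e:=-\mbox{Im}\,F=\Gd\la\GL f,f\ra+\Ge\la Bf,f\ra=\Gd\la\GL f^*,f^*\ra+\Ge\la Bf^*,f^*\ra .
$$
Since $\la Af,1\ra=\la\tilde Af,1\ra=\la h-i\Ge Bf,1\ra$, \eqref{poin} and \eqref{mourre} give
\beq\label{apriori}
\Ge\|f\|^2\lesssim e,\qquad \Gd\|f\|_{1/2}^2\lesssim e+\Gd\|h\|^2,
\eeq
and likewise for $f^*$.

Let $Q_c=Q-c-iC_1\tilde A$, so that $B=i(\tilde AQ_c-Q_c^*\tilde A)$. We have $\p_\Ge F=-i\la Bf,f^*\ra$, and the equations for $f$ and $f^*$ give
\begin{align*}
\la Bf,f^*\ra={}&i\la f,Q_c^*h\ra-i\la Q_c^*h,f^*\ra\\
&+\Gd\la(\GL Q_c-Q_c^*\GL)f,f^*\ra+\Ge\la(BQ_c-Q_c^*B)f,f^*\ra .
\end{align*}
The two operators in parentheses are independent of $c$ and have orders $1$ and $0$. Hence \eqref{apriori} implies
\beq\label{ode}
|\p_\Ge F|\lesssim\Ge^{-1/2}e^{1/2}\|Q_c^*h\|+e+\Gd\|h\|^2 .
\eeq
Take $c=0$. The right side is $O(\Ge^{-1/2}(|F|+\|h\|_1^2))$, and $|F(\Gd,1)|\le2\|h\|^2$. By Gronwall's inequality,
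\beq\label{holder}
|F(\Gd,\Ge)|\lesssim\|h\|_1^2,\qquad |F(\Gd,\Ge)-F(\Gd,\Ge')|\lesssim\Ge^{1/2}\|h\|_1^2\quad(\Ge'<\Ge).
\eeq
For fixed $\Ge>0$, the resolvent identity gives $F(\Gd,\Ge)-F(0,\Ge)=-i\Gd\la\GL f,f^*|_{\Gd=0}\ra$, which is $O(\Gd^{1/2})$ by \eqref{apriori}. So $F(\Gd,0)$ converges to $\lim_{\Ge\to0}F(0,\Ge)$. Polarization and density prove (a).

(b) Suppose that $\Ecal(h)=0$ and $h\ne0$, and take $\Gd=0$. Then $e>0$, $e\to0$ as $\Ge\to0$, and \eqref{ode} gives $|\p_\Ge\sqrt e|\lesssim\Ge^{-1/2}\|Q_c^*h\|+\sqrt e$. Hence $e\lesssim\Ge\|Q_c^*h\|^2$, and $\|Rh\|\lesssim\|Q_c^*h\|$ by \eqref{apriori}. A weak limit $f$ of $Rh$ as $\Ge\to0$ satisfies $\tilde Af=h$ and \eqref{hardy}. It is smooth by Lemma \ref{lem:reg}.

Conversely, if $h=\tilde Af$ with $f$ smooth, then $R_\Gd h-f=-i\Gd R_\Gd\GL f$. By (a), $\la\GL(R_\Gd h-f),R_\Gd h-f\ra=O(\Gd)$, which proves the remaining assertions.

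(c) Let $L$ have order $m$ and non-zero symbol at $(x_0,\xi_0)\in\GS$. Take normal coordinates at $x_0$. For a Schwartz function $\phi$ on $\R^2$, let $\phi^\lambda$ be $\lambda^{1/2}\phi(\lambda^{1/2}x)e^{i\lambda x\cdot\xi_0}$, cut off to the chart. A classical operator of order $k$ with principal symbol $q$ maps $\phi^\lambda$ to
\beq\label{packet}
\lambda^k\big(q(x_0,\xi_0)\phi+\lambda^{-1/2}\hat q\phi\big)^\lambda+O_{L^2}(\lambda^{k-1}),\qquad \hat q=\p_xq\cdot y+\p_\xi q\cdot D_y,
\eeq
the derivatives being taken at $(x_0,\xi_0)$.

Suppose the rank is finite, and let $\Psi$ be any finite-dimensional space of Schwartz functions whose dimension exceeds it. For each $\lambda$ there is a unit vector $\psi_\lambda\in\Psi$ such that $h=\lambda^{-m}L(\psi_\lambda)^\lambda$ satisfies $\Ecal(h)=0$. By (b), with $c=\lambda G(x_0,\xi_0)$,
$$
|\la\phi^\lambda,h\ra|\lesssim\|\tilde A\phi^\lambda\|\big(\|(Q-c)h\|+\|h\|\big).
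$$
Pass to a sequence $\lambda\to\infty$ along which $\psi_\lambda\to\psi\ne0$, and apply \eqref{packet} to $\tilde A$, $L$ and $QL$. We obtain, in $L^2(\R^2)$,
\beq\label{false}
|\la\phi,\psi\ra|\lesssim\|\hat p\phi\|\,\|\hat G\psi\|\quad\mbox{for all Schwartz functions }\phi .
\eeq
Since $H_pG(x_0,\xi_0)>0$, a metaplectic transformation turns $\hat p$ into $D_{y_1}$ and $\hat G$ into a multiple of $y_1$. In this representation let $\Psi$ consist of functions $e^{-y_1^2}\chi(y_2)$. If $\psi=e^{-y_1^2}\chi(y_2)$, take $\phi=e^{-(y_1/r)^2}\chi(y_2)$. As $r\to\infty$, the left side of \eqref{false} has a positive limit and the right side is $O(r^{-1/2})$. This is a contradiction. \qed

If $N=\{0\}$, then \eqref{mourre} holds on all nearby surfaces with the same $Q$ and $C_1$, and with $1/4$ in place of $1/2$. So \eqref{hardy} and \eqref{holder} are locally uniform in $M$. Since $F(0,\Ge)$ is continuous in $M$ for $\Ge>0$, the form $\Ecal$ on $H^1$ depends continuously on such $M$.

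\medskip
\noindent{\sl Proof of Theorem \ref{thm:nt}}.
Write $h_{z,a}=\GL n+h'$ with $n\in N$ and $h'\perp N$, and let $f'=R_\Gd h'$. Pairing the equation for $f'$ with $n_j$ gives $(1+i\Gd)\la f',\GL n_j\ra=0$. Hence $\tilde Af'=Af'$, and the solution of \eqref{bdry} is $f_\Gd=(i\Gd)^{-1}n+f'$. The expansion follows, with $E_0=\la\GL n,n\ra$ and $E=\Ecal(h')$. Since $f'$ converges weakly in $H^{-1}$, its harmonic extensions converge locally uniformly, and (i) follows. Assertion (ii) follows from Proposition \ref{prop:lap}(b).

If $\GO$ is strictly convex, then $\tilde A$ is elliptic and invertible, so $\Ecal=0$. Otherwise $\Ecal\ne0$ by Proposition \ref{prop:lap}(c). As $\GL n=\tilde An$ is a null vector of $\Ecal$, we have $E=\Ecal(h_{z,a})$. This is real analytic in $z$, because $z\mapsto h_{z,a}\in H^1$ is harmonic. It remains to see that, for fixed $a$, the functions $h_{z,a}$ span a dense subspace of $H^1$. If $f\in H^{-1}$ annihilates them, then $a\cdot\nabla U_+f=0$. So $U_+f$ vanishes on every line parallel to $a$ that misses $\overline\GO$. By analyticity $U_+f=0$, and $f=0$. \qed

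\section{Resonance on generic domains}\label{sec4}

We now state the main result, and the geometric theorem on which it rests.

\begin{theorem}\label{thm:main}
Let $\Ocal$ be the set of non-trapping domains for which $0$ is not an NP eigenvalue.
\begin{itemize}
\item[\rm(i)] $\Ocal$ is open and dense. For $\GO\in\Ocal$ and every dipole, $u_\Gd-F_z$ converges locally uniformly off $\p\GO$, and $E(z,a)=\lim_{\Gd\to0}\Gd\|\nabla u_\Gd\|^2_{L^2(\GO)}$ exists and is finite.
\item[\rm(ii)] For $\GO$ in a residual subset of $\Ocal$, the following alternative holds. Either $\GO$ is strictly convex and $\|\nabla u_\Gd\|_{L^2(\GO)}$ is bounded for every dipole, or $E(z,a)>0$ for every $z\notin\overline\GO$ and every $a\ne0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:dense}
Non-trapping domains are dense.
\end{theorem}

The proof of Theorem \ref{thm:dense} takes the next two subsections. For the standard facts about flows on surfaces used there, see \cite{PdM}.

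\subsection{Deformations of the asymptotic flow}

When $0$ is a regular value of $p$, the set $\GS$ is a closed orientable surface, possibly disconnected. The flow $\Phi_s$ induces a flow on it, with generator $X$. Let $\pi:\GS\to M$ be the projection. The involution $\iota(x,\xi)=(x,-\xi)$ reverses time and has no fixed point, so it maps no orbit to itself.

Write $M$ locally as the graph of a function $u$, and let $v'$ be transversal to $v$. Then $\GS$ is given by $u_{vv}=0$, and the zeros of $X$ by $u_{vv}=u_{vv'}=u_{vvv}=0$. A line segment in $M$ forces $\p_v^ku=0$ for $k=2,3,4,5$. Each of these systems consists of independent linear conditions on jets, and $(x,v)$ ranges over a three-dimensional manifold. Also, $W=0$ imposes three conditions on $x$. By Thom's transversality theorem there is an open dense set of surfaces, which we call \emph{regular}, such that $0$ is a regular value of $p$, the zeros of $X$ are non-degenerate, $W$ vanishes nowhere, and $M$ contains no segment. Until the end of the proof of Theorem \ref{thm:dense}, all surfaces are regular.

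Let $\beta$ be the restriction of $\xi\cdot dx$ to $\GS$. It annihilates $X$ and vanishes only at the zeros of $X$. We orient all transversals by $\beta$. Since $\Phi_s$ preserves $\xi\cdot dx$ on $\{p=0\}$, the flow of $X$ pulls $\beta$ back to $\beta/\rho_s$. So the multiplier of a closed orbit of period $s$ is $1/\rho_s$. At a zero of $X$ the field $H_p$ is radial and non-zero, so $\rho_s=e^{rs}$ with $r\ne0$. There $d\beta\ne0$, and the trace of the linearization of $X$ is $-r$. Thus all zeros are hyperbolic.

Call $M$ \emph{elementary} if all closed orbits are hyperbolic and there is no saddle connection (loops count as connections).

\begin{lemma}\label{lem:ms}
If $M$ is elementary and every limit set is a zero or a closed orbit, then $M$ is non-trapping.
\end{lemma}

\pf
On zeros and closed orbits, $\rho_s$ grows exponentially in one direction. Any other orbit does not have saddles at both ends. So it tends forward to a sink or an attracting cycle, or backward to a source or a repelling cycle, and $\rho_s\to\infty$ in that direction. \qed

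We use two deformations of $M$.

\step{The twist.} Let $\nu_1,\dots,\nu_k$ be the normals at the base points of the zeros of $X$. For small $\kappa>0$, average the function $\max(|\zeta|,(1+\kappa)\zeta\cdot\nu_1,\dots,(1+\kappa)\zeta\cdot\nu_k)$ with a smooth weight over rotations very near the identity. The result $\vartheta$ is convex, homogeneous of degree one, and smooth on $\R^3\setminus0$. It is linear near each $\nu_i$, and equals $|\zeta|$ outside cones which shrink to the rays through the $\nu_i$ as $\kappa\to0$. For small $|t|$ put
$$
M_t=\{x+t\nabla\vartheta(\nu(x)):x\in M\}.
$$
Corresponding points have the same normal. If $D\ge0$ is the tangential Hessian of $\vartheta$ at $\nu(x)$, the second fundamental form of $M_t$ is
$$
Wv\cdot v+t\sigma,\qquad \sigma:=DWv\cdot Wv\ge0 .
$$
The map $v\mapsto(1+tDW)^{-1/2}v$ takes the asymptotic directions of $M$ to those of $M_t$. We use it to regard $X_t$ and $\beta_t$ as objects on $\GS$. Near the zeros $X_t=X$, since the deformation is a translation there.

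Differentiating $p_t(x,\xi_t)=0$ and $\beta_t(X_t)=0$, we find
$$
\beta_t(\p_tX_t)=-\p_t\xi_t\cdot\p_\xi p_t=\p_tp_t,
$$
which is a positive multiple of $\sigma$. The $t$-derivative of the holonomy between two transversals is the integral of $\beta_t(\p_tX_t)$ along the orbit segment, with a positive weight. So this derivative is non-negative, and it is positive if the segment meets $\{\sigma>0\}$.

As $\kappa\to0$, the set $\{\sigma=0\}$ shrinks to $Z=\{Wv=0\}\cup\bigcup_i\{\nu=\nu_i\}$. This set contains no non-constant orbit segment. Indeed, $d\pi(X)$ is a multiple of $v$ which vanishes exactly when $Wv=0$. So such a segment would lie in one fiber, and $W$ would vanish at its base point. Consequently, \emph{given a compact family of non-constant orbit segments, all of them meet $\{\sigma>0\}$ if $\kappa$, and then $t$, is small.}

\begin{lemma}\label{lem:ks}
Elementary surfaces are dense.
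\end{lemma}

\pf
Closed orbits and connections must leave a fixed small neighborhood of the zeros. So we can choose a twist such that all closed orbits and connections of $X_t$ meet $\{\sigma>0\}$ for small $|t|$. Each connection then breaks with non-zero speed, so connections occur for only countably many $t$. Near a closed orbit, the fixed points $y$ of the return maps form a graph $t=\tau(y)$, and the non-hyperbolic ones are the critical points of $\tau$. Countably many such graphs suffice. By Sard's theorem, $M_t$ is elementary for almost every small $t$. \qed

\step{The local deformation.} Call a point of a non-constant orbit \emph{good} if $Wv\ne0$ there and the projected orbit has non-zero curvature. By regularity, good points form an open dense subset of each such orbit. Near the base point of a good point, $M$ is the graph of a function $u$ over the tangent plane and has negative curvature. Take asymptotic coordinates $(x,y)$ in which the projected orbit is $y=0$. Then $\nabla^2u=2\mu\,dx\,dy$ with $\mu\ne0$, where $\nabla$ is the flat connection of the plane, and the Christoffel symbol $\Gamma^y_{xx}$ is non-zero near the point.

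Replace $u$ by $u+sg$, where $g=e(x)\psi(y)$ has small support and $e\ge0$ is a fixed bump function. The slope of the curves $y=\mbox{const}$ changes by $-s\nabla^2g(\p_x,\p_x)/(2\mu)+O(s^2)$. So the first variation of their holonomy across the support is
\beq\label{var}
b_1(y)\psi'(y)+b_0(y)\psi(y),\qquad b_1(0)=\int\frac{e\,\Gamma^y_{xx}}{2\mu}\,dx\ne0,
\eeq
with smooth $b_0,b_1$. For the curves $x=\mbox{const}$ the first variation is $-\int\nabla^2g(\p_y,\p_y)/(2\mu)\,dy$. This is $O(\|\psi\|_{L^1})$ by integration by parts.

In particular, \emph{any closed orbit can be made hyperbolic by an arbitrarily small deformation}. To see this, choose a good point over which the orbit passes only once, and take $\psi=y^2$ near $0$. The orbit persists, and by \eqref{var} its multiplier has non-zero derivative in $s$.

\subsection{Density of non-trapping domains}

\noindent{\sl Proof of Theorem \ref{thm:dense}}.
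Let $V$ be a non-empty open set of regular surfaces, so small that all the surfaces $\GS$ can be identified. We shrink $V$ several times and find a non-trapping surface in it.

\step{Step 1. A system of transversals.}
Choose a surface in $V$ for which the span of the hyperbolic closed orbits in $H_1(\GS;\R)$ has the largest dimension, and choose such orbits $\gamma_i$ forming a basis. Shrink $V$ so that they persist. Next consider, over all surfaces in $V$, systems of disjoint simple closed transversals in $\GS\setminus\bigcup\gamma_i$ whose removal does not increase the number of components. Their size is bounded in terms of the genus. Choose a largest system, possibly empty, and denote its union by $\Theta$. Shrink $V$ so that $\Theta$ keeps these properties. For every surface in $V$ we then have:
\begin{itemize}
\item[(A)] No closed orbit meets $\Theta$.
\item[(B)] The limit set of a half-orbit avoiding $\Theta$ is a zero, a closed orbit, or a union of saddles and connections.
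\end{itemize}
A closed orbit meeting $\Theta$ has non-zero intersection number with a component of $\Theta$, whereas the $\gamma_i$ do not. Making it hyperbolic would enlarge the span. This proves (A).

For (B), we may assume that the half-orbit is not closed and does not tend to any $\gamma_i$. Then it lies, with its limit set, in $\GS'=\GS\setminus(\Theta\cup\bigcup\gamma_i)$. Take its segment between two consecutive crossings of a short transversal in $\GS'$, and close it up along that transversal. As holonomy preserves orientation, the resulting simple loop can be deformed slightly into a closed transversal. By maximality of $\Theta$, the loop separates its component of $\GS'$. Hence successive crossings are monotone, as in the plane, and the proof of the Poincar\'e-Bendixson theorem gives (B).

\step{Step 2. The return map.}
Take an elementary surface in $V$. By (B), each half-orbit starting on $\Theta$ returns to $\Theta$, or tends to a hyperbolic attractor or repeller, or tends to a saddle. The last case occurs for finitely many points. Each separatrix, followed away from its saddle, reaches $\Theta$ or tends to a hyperbolic attractor or repeller. These alternatives persist under perturbation; near a stable separatrix this is seen by following the adjacent unstable ones.

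After shrinking $V$, the first return map $P$ of $\Theta$ therefore has the following form for all surfaces in $V$. Its domain consists of a fixed finite number of open arcs $I_j=(l_j,r_j)$ and possibly some whole circles. It is injective and increasing. Each branch extends continuously to a map $P_j$ on $\overline{I_j}$. The ends of $I_j$ lie on stable separatrices, and their images lie on unstable ones. All these objects depend continuously on the surface, and every connection meets $\Theta$.

For a given $M\in V$, choose a twist such that all orbit segments of a fixed short length that start or end on $\Theta$ meet $\{\sigma>0\}$. For small $t>0$ we then have
\beq\label{mono}
\begin{gathered}
l_j(t)<l_j,\qquad r_j(t)<r_j,\qquad P_{j,t}>P_j\ \mbox{ on }\overline{I_j(t)}\cap\overline{I_j},\\
P_{j,t}(l_j(t))>P_j(l_j),\qquad P_{j,t}(r_j(t))>P_j(r_j),
\end{gathered}
\eeq
and the opposite inequalities for $t<0$. Inequalities on $\Theta$ refer to lifts to $\R$ chosen continuously in $t$.

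\step{Step 3. Absence of periodic arcs.}
We claim that for every surface in $V$ and every integer $n\ne0$:
\begin{itemize}
\item[(C)] There is no $y$ such that $P^n$ is defined on one side of $y$ and has the one-sided limit $y$ there. No arc or circle is mapped into itself by $P^n$.
\end{itemize}
Suppose that $P^n$ is defined on $(y,y']$ and $P^n(y+)=y$; the other side is symmetric. By (A) it has no fixed point there. Reversing time if necessary, we may assume that $n>0$ and $P^n(x)<x$ on $(y,y']$. Apply the twist with small $t>0$. Induction using \eqref{mono} gives $P^i(x)\le P_t^i(x)\le P_t^i(y')$ for $i\le n$ and $x\in(y,y']$, so these points follow the same branches as before. Moreover $P_t^n\ge P^n+c$ on $(y,y']$ for some $c>0$. Hence $P_t^n(x)>x$ near $y$, while $P_t^n(y')<y'$. So $P_t^n$ has a fixed point, contrary to (A).

An increasing map of an arc into itself has a fixed point in the closure, and we have just excluded this. If $P^n$ maps a circle into itself, its rotation number is irrational by (A). It then increases strictly under the twist \cite[Section 11.1]{KH}, and so takes rational values. This again contradicts (A).

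\step{Step 4. A twist that keeps the connections.}
From now on, $M$ is a surface in $V$ with the largest number of saddle connections, and $\Xi$ is their union. We construct a continuous family $M_t\in V$, $0\le t\le t_0$, with $M_0=M$, such that
\begin{itemize}
\item[(D)] all these connections persist, \eqref{mono} holds with non-strict inequalities, and for $t>0$ we have $P_{j,t}(x)>P_j(x)$ whenever $x\in\overline{I_j(t)}\cap\overline{I_j}$ and $x\notin\Xi$.
\end{itemize}

Move $\Theta$ slightly and shrink $V$ around $M$; this does not affect Steps 1--3. We may thus assume that $\Theta\cap\Xi$ is disjoint from its image under $\iota$, and that $\Theta$ is transversal to the curves $\pi^{-1}(\pi\Xi)$ where $Wv\ne0$. The points of $(\Theta\cup\iota\Theta)\cap\Xi$ cut $\Xi$ into finitely many \emph{edges}, which $\iota$ exchanges in pairs. On one edge of each pair choose a good point outside $Z$. We require that the only other point of $\Xi\cup\Theta$ with the same base point is its image under $\iota$. This is possible because asymptotic curves of different families cross transversally. Take the twist of Step 2, with $\kappa$ so small that $\sigma>0$ at the chosen points.

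Place short transversals, symmetrically under $\iota$, at the cuts and across the separatrices. At the cuts we use pieces of $\Theta$ or $\iota\Theta$. On the separatrices we place them so near the saddles that no deformation acts between them and the saddles. Each return to $\Theta$ is then a composition of maps of three kinds:
\begin{enumerate}
\item passages near saddles, which do not change;
\item holonomies along thin strips about the edges;
\item holonomies along finitely many compact families of segments disjoint from $\Xi$.
\end{enumerate}
Under the twist, the maps of the second and third kinds have strictly positive first variation.

Fix an edge with a chosen point. Label the orbits in its strip by the coordinate $y$ of \eqref{var}, oriented by $\beta$, so that the unperturbed holonomy is the identity. Let $H(y)>0$ be its first variation under the twist. Choose smooth $0\le\chi\le1$, supported in $(-\frac12,\frac12)$ and equal to $1$ only at $0$, with $\chi''(0)<0$. Choose a bump function $\chi_1\ge0$ supported in $(\frac12,1)$. For small $\eta$, solve
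$$
b_1\psi'+b_0\psi=-H(y)\chi(y/\eta)+c_\eta\chi_1(y/\eta).
$$
An integrating factor shows that, for a suitable bounded $c_\eta>0$, there is a solution supported in $[-\eta,\eta]$, with $\|\psi\|_{L^1}=O(\eta^2)$. At each chosen point add to the graph the function
$$
e(x)\big(t\psi(y)+(s_1y+s_2y^2)\chi(y/\eta)\big),
$$
and then apply the twist with parameter $t$. If the supports are small and the strips thin, each strip is affected only by the local deformation of its own pair.

For $s_1=s_2=0$, the first variation in $t$ of the holonomy $\theta$ of the strip is
$$
H(y)\big(1-\chi(y/\eta)\big)+c_\eta\chi_1(y/\eta).
$$
It is positive except for a non-degenerate double zero at $y=0$. By \eqref{var}, the derivative of $(\theta(0),\theta'(0))$ with respect to $(s_1,s_2)$ is invertible. The implicit function theorem gives smooth $s_i(t)=O(t^2)$ such that $\theta_t(0)=0$ and $\theta_t'(0)=1$. Then $\theta_t(y)-y=ty^2m(t,y)$, with $m$ smooth and $m(0,\cdot)>0$. So the edge persists, and $\theta_t(y)>y$ for $y\ne0$ and small $t>0$. The same holds for the other edge of the pair, where both time and the orientation of transversals are reversed.

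For small $\eta$, segments of the third kind meet the supports only along the curves $x=\mbox{const}$. So their first variations change by $O(\eta^2)$ and remain positive. Fixing $\eta$ and then $t_0$, we obtain (D).

\step{Step 5. For the surface $M$, some iterate $P^n$ has empty domain.}
Suppose first that an unstable separatrix meets $\Theta$ in an infinite sequence $y_1,y_2,\dots$. Along the family of Step 4 it cannot become a connection, because the old connections persist and their number is maximal. So no $y_k(t)$ reaches an end of its branch, and all $y_k(t)$ are defined and continuous on $[0,t_0]$.

Put $t=t_0$. If $y_k\le y_k(t)$, then (D) gives, for the relevant branch,
$$
l_j(t)\le l_j<y_k\le y_k(t)<r_j(t)\le r_j,
$$
and therefore $y_{k+1}\le P(y_k(t))\le y_{k+1}(t)$. For a circular branch the same conclusion is immediate. By induction, $P$ is defined on each $J_k=[y_k,y_k(t)]$, and
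$$
P(J_k)\subset J_{k+1},\qquad |J_{k+1}|\ge P_t(y_k)-P(y_k).
$$

If $|J_k|\not\to0$, then two non-degenerate intervals $J_i$ and $J_k$, $i<k$, overlap. They lie in one component of the set of points with infinite forward orbit. This component is mapped into itself by $P^{k-i}$, contrary to (C).

If $|J_k|\to0$, then by (D) the $y_k$ accumulate only on the finite set $\Xi\cap\Theta$. Consider the pairs formed by an accumulation point and a side from which the $y_k$ accumulate. The one-sided limits of $P$ map this finite set into itself. So it contains a cycle, again contrary to (C).

Thus the unstable separatrices meet $\Theta$ in a finite set $Y$. On each component of $\Theta\setminus Y$, the map $P^{-1}$ is either nowhere defined or maps it into a component. By (C) there are no cycles of components. So $P^{-n}$, and hence $P^n$, has empty domain for some $n$.

\step{Step 6. Conclusion.}
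A \emph{chain} is a sequence $x_0,\dots,x_{2n}$, together with branches $j_i$, such that $x_i\in\overline{I_{j_i}}$ and $x_{i+1}=P_{j_i}(x_i)$ for $i<2n$. Apply to $M$ the plain twist of Step 2. We claim that there is no chain for small $t>0$.

Otherwise, along a sequence $t\to0+$, there are chains $x_i(t)$ with fixed branches which converge to a chain $x_i$ for $M$. Call an index $i<2n$ left if $x_i=l_{j_i}$, and right if $x_i=r_{j_i}$. If $i$ is left, \eqref{mono} gives $x_{i+1}(t)>x_{i+1}$, and then inductively $x_k(t)>x_k$ for all $k>i$. Since $x_k(t)\le r_{j_k}(t)<r_{j_k}$, no later index is right. So there are $n$ consecutive indices none of which is left, or $n$ consecutive indices none of which is right. Then $P^n$ is defined slightly below, respectively above, the first of these points. This contradicts Step 5.

By compactness, absence of chains is an open condition on the surface. By Lemma \ref{lem:ks}, some elementary surface in $V$ has no chain. Each of its orbits meets $\Theta$ finitely often. By (B) and Lemma \ref{lem:ms}, it is non-trapping. \qed

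\subsection{Removal of the kernel and of non-resonant dipoles}

\noindent{\sl Proof of Theorem \ref{thm:main}}.
Deform $M$ into $M_s=\{x+sg(x)\nu(x)\}$ with $g$ real and smooth, and transport functions along the normals. For smooth $f$ and a distribution $w$ put
$$
\Upsilon(s,z,a;f,w)=\int_{M_s}(Af-h_{z,a})\,\overline w ,
$$
where $A$ and $h_{z,a}$ are those of $M_s$. This is smooth in $(s,z,a)$. The shape derivative of $U_\pm f$ is $U_\pm(\pm g\GL_\pm f)$. So the derivative of $\la\GL_\pm f,w\ra$ at $s=0$ is $\mp\int g(\nabla_Mf\cdot\nabla_M\overline w-\GL_\pm f\,\GL_\pm\overline w)$, which is Hadamard's formula, and that of $\la h,w\ra$ is $\int gh\,\GL_+\overline w$. If $Af=h$ and $Aw=0$ on $M$, it follows that
\beq\label{had}
\p_s\Upsilon|_{s=0}=-2\int_Mg\,(\nabla_Mf\cdot\nabla_M\overline w-\GL f\,\GL\overline w)=2\la L_fg,w\ra,
\eeq
where $L_fg=\mbox{div}_M(g\nabla_Mf)+\GL(g\GL f)$.

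\medskip
(i) Non-trapping domains form an open dense set, by Lemma \ref{lem:esc} and Theorem \ref{thm:dense}. By Lemma \ref{lem:reg}, along a sequence converging in this set, normalized elements of $\ker A$ have subsequences converging in $C^\infty$. So $\dim\ker A$ is upper semicontinuous, and $\Ocal$ is open.

Suppose $\Ocal$ is not dense. Then $\dim\ker A$ is a positive constant near some non-trapping $M$. Take a real $f\ne0$ in $\ker A$, and any $g$. Along a sequence $s\to0$ there are elements $f_s$ of the kernel on $M_s$ with $f_s\to f$ in $C^\infty$. With $a=0$, the quantity $\Upsilon(\,\cdot\,;f_s,f)$ vanishes both on $M_s$ and on $M$. Dividing by $s$ and using \eqref{had}, we get $\int g(|\nabla_Mf|^2-|\GL f|^2)=0$. Hence $|\nabla_Mf|=|\GL f|$ on $M$. But $f$ is not constant, so at its maximum $\nabla_Mf=0$ and $\GL f>0$ by Hopf's lemma. Thus $\Ocal$ is dense. The rest of (i) follows from Theorem \ref{thm:nt}.

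\medskip
(ii) The strictly convex case is contained in Theorem \ref{thm:nt}. The other domains in $\Ocal$ form an open set, because $dp\ne0$ on $\GS$. On them $p$ changes sign, so they are not convex and have points of negative Gaussian curvature.

For such $M$ and $q=(z,a)$ with $|a|=1$, call $(M,q)$ \emph{bad} if $E(z,a)=0$. This means that $Af=h_q$ has a smooth solution, which is unique and real. By \eqref{hardy} and Lemma \ref{lem:reg}, the bad pairs form a closed set, on which $f\in C^\infty$ varies continuously. By a countable covering it suffices to prove the following: given $M$ and a compact set $K$ of exterior dipoles, there are surfaces arbitrarily near $M$ with no bad dipole in $K$.

Let $\mathcal T:H^1\to H^{-1}$ be the operator of the form $\Ecal$. It depends continuously on the surface, and $A\mathcal T=0$ by Proposition \ref{prop:lap}(b). Let $(M,q_0)$ be bad, with solution $f$. The principal symbol of $L_f$ is $i\nabla_Mf\cdot\xi+|\xi|\GL f$. Suppose it vanished on $\GS$. Then $\nabla_Mf$ and $\GL f$ would vanish on the open set of negative curvature. By unique continuation $U_-f$ would be constant. The exterior solution would then have the Cauchy data of a constant, which is impossible because it is singular at $z$.

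So Proposition \ref{prop:lap}(c) applies, and the functionals $g\mapsto\la L_fg,\mathcal T\phi\ra$, $\phi\in C^\infty$, span an infinite-dimensional space. By compactness there are real $g_1,\dots,g_k$ such that, for every bad $q_0\in K$, these functionals impose at least six independent real conditions on the span of the $g_j$.

Consider the surfaces $M_s$ with normal displacement $\sum s_jg_j$, $s\in\R^k$. Let $\mathcal B$ be the set of bad pairs $(s,q)$ with $q\in K$. Take two points $(s,q),(s',q')\in\mathcal B$ tending to $(0,q_0)$. Let $f'$ be the solution at $(s',q')$, and let $w=\mathcal T\phi$ on $M_s$. Then $\Upsilon(s',q';f',w)=0$. Also $\Upsilon(s,q;f',w)=0$, since on $M_s$ we have $Aw=0$ and $h_q\in A(C^\infty)$. Subtracting, we see that every limit of secant directions of $\mathcal B$ at $(0,q_0)$ is annihilated by $d_{s,q}\Upsilon(0,q_0;f,\mathcal T\phi)$ for all $\phi$.

Since $q$ has five parameters, \eqref{had} shows that these limits lie in a subspace of dimension at most $k+5-6=k-1$. Projection onto this subspace is therefore bi-Lipschitz on $\mathcal B$ near $(0,q_0)$. As $K$ is compact, the part of $\mathcal B$ with $s$ small has Hausdorff dimension at most $k-1$. So for almost every small $s\in\R^k$, the surface $M_s$ has no bad dipole in $K$. \qed

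\section{Two examples}\label{sec5}

\subsection{Resonance on tori}

\begin{theorem}\label{thm:torus}
Every solid torus obtained by rotating a disk is non-trapping, so CALR does not occur on it. If $0$ is not an NP eigenvalue, then $\|\nabla u_\Gd\|_{L^2(\GO)}\approx\Gd^{-1/2}$ for each $a\ne0$ and almost every $z$.
\end{theorem}

\pf
After scaling, the distance to the axis is $r=R+\cos\theta$ with $R>1$, and the second fundamental form is $d\theta^2+r\cos\theta\,d\varphi^2$. So $p$ is a positive multiple of $q=r\cos\theta\,\xi_\theta^2+\xi_\varphi^2$. For $G=\sqrt r\,\sin\theta\,\xi_\theta$ we compute
$$
H_qG=r^{3/2}(1+\cos^2\theta)\,\xi_\theta^2,
$$
which is positive on $\GS$. Now apply Lemma \ref{lem:esc} and Theorem \ref{thm:nt}. \qed

This accounts for the slowly decaying plasmons seen numerically in \cite{AKMN}. Suppose that $0$ is not an eigenvalue, and let $\psi_j$ be the normalized NP eigenfunctions, with eigenvalues $\lambda_j$ ordered by decreasing modulus. By \cite[Section 5]{AK} and \cite{Mi},
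$$
\|\nabla(u_\Gd-F_z)\|_{L^2(\GO)}^2\approx\sum_j\frac{|a\cdot\nabla\Scal[\psi_j](z)|^2}{\Gd^2+\lambda_j^2},\qquad |\lambda_j|\approx j^{-1/2}.
$$
If the numerators were $o(j^{-3/2})$, the sum would be $o(\Gd^{-1})$. Hence
$$
\limsup_{j\to\infty}j^{3/4}\,|a\cdot\nabla\Scal[\psi_j](z)|>0\quad\mbox{whenever }E(z,a)>0 .
$$
On strictly convex domains, in contrast, the decay is faster than any power \cite{AKMN}.

\subsection{Resonance on domains with a flat face}

The last theorem shows that \eqref{rate} does not hold on all smooth domains, and that the exponent in the bound $o(\Gd^{-1})$ of \cite{AK} cannot be improved in general. It uses reflection across the face, as in \cite{KLO,Ng}.

\begin{theorem}\label{thm:flat}
Let $\GO\subset\{x_3<0\}$ be a smooth convex domain containing the half ball $\{|x|<2r,\ x_3<0\}$. Then $0$ is not an NP eigenvalue. If $z=(0,0,d)$ with $0<d<r$, and $\alpha:=2\log(1+d)/\log(1+r^2)<1$, then
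$$
\|\nabla u_\Gd\|_{L^2(\GO)}\gtrsim\Gd^{-1+\alpha}\quad\mbox{as }\Gd\to0 .
$$
\end{theorem}

\pf
Let $x^*=(x_1,x_2,-x_3)$. Suppose $Af=0$ with $f\in H^{1/2}$. Then $U_+f(x)$ and $U_-f(x^*)$ have the same Cauchy data on the face, so they agree on the mirror image of $\GO$. Since $\la Af,f\ra=0$, the interior and exterior Dirichlet energies are equal. So $\nabla U_+f$ vanishes in the rest of the exterior, and $f=0$.

On the upper half ball of radius $2r$ let $v(x)=u_\Gd(x)-u_\Gd(x^*)$. Then $\Delta v=a\cdot\nabla\Gd_z$, and on the face $v=0$ and $\p_3v=i\Gd\GL f_\Gd$. Put $m=1+\|\nabla u_\Gd\|_{L^2(\GO)}$. By \eqref{poin} and \eqref{bdry}, $\|f_\Gd\|_{1/2}\lesssim m$. Rotate the coordinates about the $x_3$-axis so that $a_2=0$, and consider the harmonic functions
$$
w_n(x)=\frac{(x_3+1+ix_1)^n}{|x+e_3|^{2n+1}} .
$$
For $x_3\ge0$ they satisfy $|w_n|+|\nabla w_n|\lesssim n(1+|x|^2)^{-n/2}$, and $|a\cdot\nabla w_n(z)|\gtrsim n(1+d)^{-n}$. Let $\chi$ be a cutoff supported in $\{|x|<2r\}$ and equal to $1$ on $\{|x|\le r\}$. Green's formula for $v$ and $\chi w_n$ gives
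$$
(1+d)^{-n}\lesssim m\big(\Gd+(1+r^2)^{-n/2}\big).
$$
It remains to choose $n$ with $(1+r^2)^{-n/2}\approx\Gd$. \qed

\end{document}
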